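\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{Claim}{Claim}

\newcommand{\con}[1]{\mathsf{con}(#1)}
\newcommand{\prb}[1]{\mathsf{par}(#1)}
\newcommand{\lev}[1]{\mathsf{lev}(#1)}
\newcommand{\frk}{\mbox{\rm f-rk}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\cj}[2]{{}^{#1}#2}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\tdlc}{t.d.l.c.}

\title{Flat groups, Levi subgroups and addition of flat-ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be any flat subgroup of a totally disconnected, locally compact group, and let $Y$ be a compactly generated flat subgroup contained in the Levi subgroup of $H$. It is shown that $Y$ and a compact perturbation of a finite index subgroup of $H$ generate a flat group, and the flat-rank of this group is determined. It is at least the flat-rank of $H$ plus the flat-rank of $Y$ in the Levi subgroup. Willis treated the case when $Y$ is cyclic and $H$ is finitely generated and abelian modulo a compact subgroup. Examples show that the remaining hypotheses on $Y$ are needed.
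\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a totally disconnected, locally compact (\tdlc) group. The \emph{scale}, $s_G(g)$, of $g\in G$ is the least value of $[gVg^{-1}:gVg^{-1}\cap V]$ as $V$ ranges over the compact open subgroups of $G$, and $V$ is \emph{minimising} for $g$ if it attains this value. A subgroup $H\leq G$ is \emph{flat} if a single $V$ is minimising for all of its elements. In that case the normaliser, $H_u$, of $V$ in $H$ is a normal subgroup with free abelian quotient, \cite{W04}, and the rank of the quotient is the \emph{flat-rank}, $\frk(H)$. Flat groups play the part of split tori: the largest flat-rank in a semisimple group over a local field $k$ is its $k$-rank, \cite{BRW}.

A split torus in a reductive group can be enlarged by any split torus in its centraliser. In a general \tdlc~group the centraliser is replaced by the \emph{Levi subgroup}, $\lev{H}$, which consists of the elements whose set of $H$-conjugates has compact closure. Willis proved the following in \cite[Theorem~4.1]{W23}. Suppose that $H$ is generated by a compact normal subgroup $K$ and by elements $x_1,\dots,x_n$ that commute modulo $K$, and let $y\in\lev{H}$. Then powers of the $x_i$ may be perturbed to elements that, together with $y$, generate a flat group, and this group has flat-rank $\frk(H)+1$ if $s_{\lev{H}}(y)>1$. The hypothesis on $H$ is a real restriction, because a flat group may be a discrete non-abelian free group or have infinite flat-rank. Moreover, iterating the construction only ever produces groups whose commutator subgroup has compact closure. We know of no later improvement; see \cite{W25} for a recent account of flat groups.

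The main result here, Theorem~\ref{thm:main}, allows $H$ to be an arbitrary flat group, replaces $\langle y\rangle$ by any compactly generated flat subgroup $Y$ of $G$ contained in $\lev{H}$, and gives the flat-rank exactly. It produces a group $Z$, which agrees with a finite index subgroup of $H$ modulo a compact group, such that $\langle Y,Z\rangle$ is flat and
$$
\frk(\langle Y,Z\rangle)=\frk(H)+\rank(Y/Y_H)\geq \frk(H)+\frk_{\lev{H}}(Y).
$$
In this formula $Y_H$ consists of the elements of $Y$ having a positive power asymptotic to an element of $H$, and $\frk_{\lev{H}}$ is the flat-rank computed in $\lev{H}$. The theorem fails if $Y$ is not compactly generated. It also fails if $Y$ is only assumed to be flat in $\lev{H}$: that group may have flat subgroups of any given finite flat-rank while $G$ has none of flat-rank greater than~$2$.

The first step of the proof is taken from \cite{W23}. It perturbs $H$ so that it commutes, modulo a compact group, with one element $a\in Y$. The same cannot be arranged for all of $Y$, see Example~\ref{ex:noncompact}. It is shown instead that, if $a$ is chosen to be regular, then $[Y,Z]$ normalises a compact open subgroup. This takes two new arguments. A chain condition controls the action of the commutators on $\lev{H}$, and a recurrence argument controls their action on the contraction groups of $H$. Flatness then follows from a theorem of Shalom and Willis, \cite{SW}, once that has been extended to allow infinite flat-rank.

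Background on tidy subgroups is given in \S\ref{sec:scale}, which ends with the extended flatness criterion. The perturbation step and the two new arguments are in \S\ref{sec:Levi}. The main theorem is proved in \S\ref{sec:main}, and is followed by corollaries and examples.

\section{Scale techniques}
\label{sec:scale}

This section states the known results that will be used and derives some consequences, the chief of which is Proposition~\ref{prop:extension}. Results are stated for elements of $G$ but hold equally for automorphisms.

Write $\cj{g}{X}=gXg^{-1}$ for an element or subset $X$ of $G$. For commensurable subgroups $V$ and $W$, put $d(V,W)=\log[V:V\cap W]$. Since
$[V:V\cap X]\leq[V:V\cap W\cap X]\leq [V:V\cap W][W:W\cap X]$, we have
\begin{equation}
\label{eq:triangle}
d(V,X)\leq d(V,W)+d(W,X),\text{ and equality implies that }V\cap X\leq W.
\end{equation}
As in \cite{BSW}, a set $B\subseteq G$ is \emph{bounded} if $d(\cj{b}{V},V)+d(V,\cj{b}{V})$ is bounded on $B$ for some, and hence every, compact open subgroup $V$. Relatively compact sets are bounded, and so are inverses and products of bounded sets.

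\subsection{Tidy subgroups and contraction groups}

The \emph{contraction}, \emph{parabolic} and \emph{Levi} subgroups for $g\in G$ are
\begin{align*}
\con{g}&=\{x\in G\mid \cj{g^n}{x}\to 1\text{ as }n\to\infty\},\\
\prb{g}&=\{x\in G\mid \{\cj{g^n}{x}\}_{n\geq0}\text{ has compact closure}\}
\end{align*}
and $\lev{g}=\prb{g}\cap\prb{g^{-1}}$. They do not change when $g$ is replaced by a positive power, and $\prb{g}$ normalises $\con{g}$. For a compact open subgroup $V$, put
$$
V_{g\pm}=\bigcap_{k\geq0}\cj{g^{\pm k}}{V},\qquad V_{g0}=V_{g+}\cap V_{g-},\qquad V_{g\pm\pm}=\bigcup_{k\geq0}\cj{g^{\pm k}}{V_{g\pm}}.
$$
Then $V$ is \emph{tidy} for $g$ if $V=V_{g+}V_{g-}$ and $V_{g++}$ is closed. Parts (1)--(4) of the next theorem are from \cite{W94,W01}, see also \cite[\S1]{W25}, and the limit formula in (5) is \cite[Theorem~7.7]{Mol}.

\begin{theorem}
\label{thm:tidy}
Let $g\in G$ and let $V$ be a compact open subgroup of $G$.
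\begin{enumerate}
\item $V$ is minimising for $g$ if and only if it is tidy for $g$. It is then tidy for $g^n$ for all $n\in\ZZ$.
\item The intersection of two subgroups tidy for $g$ is tidy for $g$.
\item If $V$ is tidy for $g$ and $i\leq k\leq j$, then $\cj{g^i}{V}\cap\cj{g^j}{V}\leq\cj{g^k}{V}$.
\item If $V$ is tidy for $g$, then $V_{g\pm}=V\cap\prb{g^{\mp1}}$ and $V_{g0}=V\cap\lev{g}$. In particular, $\prb{g}$ and $\lev{g}$ are closed.
\item $\log s(g)=\lim_{n\to\infty} d(\cj{g^n}{V},V)/n$. Hence $V$ is tidy for $g$ if and only if $d(\cj{g^n}{V},V)=n\,d(\cj{g}{V},V)$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

The following is a special case of \cite[Theorem~3.8]{BW04} when $G$ is metrisable, and of \cite[Theorem~1]{Jaw} in general.

\begin{theorem}
\label{thm:con}
If $W\leq G$ is compact and $\cj{g}{W}\leq W$, then
$$
W=(W\cap\con{g})\bigcap_{n\geq0}\cj{g^n}{W}.
$$
In particular, $V_{g\pm}=(V\cap\con{g^{\mp1}})V_{g0}$ and $V_{g\pm\pm}=\con{g^{\mp1}}V_{g0}$.
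\end{theorem}

\begin{lemma}
\label{lem:perturb}
Let $V$ be tidy for $g$, and let $B$ be a subgroup that normalises $V$ and is normalised by $g$. Then $V$ is tidy for $bg$, and $s(bg)=s(g)$, for every $b\in B$.
\end{lemma}
\begin{proof}
We have $(bg)^n\in g^nB$, so $\cj{(bg)^n}{V}=\cj{g^n}{V}$. Apply Theorem~\ref{thm:tidy}(5).
\end{proof}

The distance between two subgroups $V$ and $W$ tidy for $g$ splits into three parts. Put
$$
d_g^0(V,W)=d(V_{g0},W_{g0})\quad\text{and}\quad d_g^\pm(V,W)=d(V\cap\con{g^{\mp1}},W\cap\con{g^{\mp1}}).
$$
Each of these functions satisfies the triangle inequality.

\begin{lemma}
\label{lem:split}
If $V$ and $W$ are tidy for $g$, then $d(V_{g\pm},W_{g\pm})=d_g^\pm(V,W)+d_g^0(V,W)$ and $d(V,W)=d_g^+(V,W)+d_g^0(V,W)+d_g^-(V,W)$.
\end{lemma}
\begin{proof}
Suppose that a group $X$ is the product $X_1X_2$ of two subgroups, and that a finite index subgroup $X'$ equals $X_1'X_2'$, where $X_i'=X_i\cap X'$. The sets $x_1X'x_2$, indexed by the pairs of cosets $(x_1X_1',X_2'x_2)$, are cosets of conjugates of $X'$, and they cover each point of $X$ exactly $[X_1\cap X_2:X_1'\cap X_2']$ times. Counting in the quotient of $X$ by the core of $X'$ gives
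\begin{equation}
\label{eq:count}
[X:X']\,[X_1\cap X_2:X_1'\cap X_2']=[X_1:X_1']\,[X_2:X_2'].
\end{equation}

By Theorem~\ref{thm:tidy}(2) and (4), $W$ may be replaced by $V\cap W$. Every element of $\con{g^{\mp1}}\cap\lev{g}$ has a $\langle g\rangle$-conjugate in $W\cap\lev{g}=W_{g0}$, and so lies in $W_{g0}$. Hence \eqref{eq:count}, applied to $V_{g\pm}=(V\cap\con{g^{\mp1}})V_{g0}$, gives the first formula. Applied to $V=V_{g+}V_{g-}$, it then gives the second.
\end{proof}

\begin{corollary}
\label{cor:split}
Let $g\in\Lambda\leq G$, and let $\mathcal V$ be a $\Lambda$-invariant set of subgroups tidy for $g$ on which $[\Lambda,\Lambda]$ acts trivially. Then $d_g^+$, $d_g^0$ and $d_g^-$ are $\Lambda$-invariant on $\mathcal V$, and $V\in\mathcal V$ is tidy for $x\in\Lambda$ if and only if
\begin{equation}
\label{eq:straight}
d_g^*(\cj{x^n}{V},V)=n\,d_g^*(\cj{x}{V},V)\quad\text{for all }n\geq1
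\end{equation}
holds for each $*\in\{+,0,-\}$.
\end{corollary}
\begin{proof}
We have $(\cj{x}{V})_{g*}=\cj{x}{(V_{g*})}$, and so invariance follows from the first formula of the lemma. The left side of \eqref{eq:straight} is therefore never greater than the right. Now use the second formula and Theorem~\ref{thm:tidy}(5).
\end{proof}

\subsection{Flat groups and roots}

Write $V_{H0}=\bigcap_{h\in H}\cj{h}{V}$. An element $g$ is \emph{uniscalar} if $s(g)=1=s(g^{-1})$. For the next theorem see \cite[Theorems 4.15, 6.8, 6.12 and 6.14, and Corollary~6.15]{W04}, or \cite{W25}.

\begin{theorem}
\label{thm:roots}
Let $H$ be flat and $V$ be tidy for $H$.
\begin{enumerate}
\item The set, $H_u$, of uniscalar elements of $H$ is the normaliser of $V$ in $H$. It is a normal subgroup and $H/H_u$ is free abelian.
\item If $H$ is finitely generated, then $V=V_0V_1\cdots V_r$, where the $V_j$ are compact subgroups and $V_0=V_{H0}$. For $j\geq1$ there are integers $t_j\geq2$ and non-zero homomorphisms $\rho_j:H\to\ZZ$ such that $\cj{h}{V_j}\leq V_j$ whenever $\rho_j(h)\leq0$, and
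$$
\log s(h)=\sum_{j=1}^r\max\{\rho_j(h),0\}\log t_j\qquad(h\in H).
$$
\end{enumerate}
\end{theorem}

The first assertion below is \cite[Proposition~5]{BW06}, a consequence of \cite{Sch}. Given that, the second is proved in \cite[\S4.1]{SW}.

\begin{theorem}
\label{thm:SW}
Every bounded subgroup of $G$ normalises a compact open subgroup. If $B$ is a bounded normal subgroup of $\Lambda\leq G$ and $\Lambda/B$ is finitely generated and abelian, then $\Lambda$ is flat.
\end{theorem}

Consequently, if $Y$ is flat in $G$ with finite flat-rank and is contained in a closed subgroup $M$, then $Y$ is flat in $M$, because $Y_u$ normalises a compact open subgroup of $M$. Its flat-rank there is denoted by $\frk_M(Y)$.

\begin{lemma}
\label{lem:regular}
Let $H$ be flat and $V$ be tidy for $H$.
\begin{enumerate}
\item If $\frk(H)$ is finite, then there is $a\in H$ with $V_{a0}=V_{H0}$.
\item $V=V_{H0}N$, where $N$ is the closed subgroup generated by the groups $V\cap\con{h}$ with $h\in H$.
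\end{enumerate}
\end{lemma}
\begin{proof}
(1) Passing to a subgroup that maps onto $H/H_u$, assume that $H$ is finitely generated. Choose $a$ with $\rho_j(a)\neq0$ for all $j$, and let $h\in H$. For large $k$, each $\rho_j(a^kh^{\pm1})$ has the same sign as $\rho_j(a)$, and so $s(a^{2k})=s(h^{-1}a^k)s(a^kh)$. This says that
$$
d(\cj{a^k}{V},\cj{a^{-k}}{V})=d(\cj{a^k}{V},\cj{h}{V})+d(\cj{h}{V},\cj{a^{-k}}{V}),
$$
and \eqref{eq:triangle} gives $V_{a0}\leq\cj{h}{V}$.

(2) Let $Q\leq H$ be finitely generated and factor $V$ with respect to $Q$. The group $N_Q$ generated by the $V\cap\con{h}$ with $h\in Q$ is normalised by $V_{Q0}$. If $\rho_j(h)<0$, then $\bigcap_{n\geq0}\cj{h^n}{V_j}=\bigcap_{q\in Q}\cj{q}{V_j}\leq V_{Q0}$, and so $V_j\leq V_{Q0}N_Q$ by Theorem~\ref{thm:con}. Hence $V=V_{Q0}N$. The groups $V_{Q0}$ form a filtering family with intersection $V_{H0}$, and the claim follows by compactness.
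\end{proof}

The next lemma is essentially \cite[Proposition~3.1]{W23}. Note that $\lev{H}$ is normalised by $H$ and does not change when $H$ is replaced by a finite index subgroup.

\begin{lemma}
\label{lem:levi}
Let $H$ be flat, $V$ be tidy for $H$ and $M=\lev{H}$.
\begin{enumerate}
\item $V\cap M=V_{H0}$, and $M$ is closed.
\item Let $U$ be a compact open subgroup of $M$ normalised by a finite index subgroup of $H$, and let $\Sigma\subseteq M$ be relatively compact. Then
$$
\{h\in H\mid \cj{h}{U}=U\text{ and }\cj{h}{\sigma}\in\sigma U\text{ for all }\sigma\in\Sigma\}
$$
is a finite index subgroup of $H$.
\item If $m\in M$, then $\cj{m}{V}$ is tidy for a finite index subgroup of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Theorem~\ref{thm:tidy}(4). For (2), the normaliser of $U$ in $H$ acts on $M/U$ by conjugation with finite orbits, and $\Sigma$ meets finitely many cosets. For (3), apply (2) with $U=V_{H0}$ and $\Sigma=\{m\}$. If $h$ is in the resulting subgroup, then $m^{-1}hm\in Uh$, and $V$ is tidy for this element by Lemma~\ref{lem:perturb}.
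\end{proof}

Two ways of modifying tidy subgroups will be needed. For the first see Reid \cite[Theorem~4.5]{Reid}, and for the second compare \cite[\S4]{Reid}. Short proofs are included.

\begin{lemma}
\label{lem:modify}
Let $H$ be flat and $V$ be tidy for $H$.
\begin{enumerate}
\item Every compact subgroup $C$ normalised by $H$ is contained in a subgroup tidy for $H$.
\item If $W\geq V$ is a compact open subgroup, then some finite intersection of $H$-conjugates of $W$ is tidy for $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The intersection $V'=\bigcap_{c\in C}\cj{c}{V}$ is a finite one, and $W=CV'$ is a compact open subgroup. Let $h\in H$. Since $C\leq\lev{H}$, we have
$$
W^\pm:=W\cap\prb{h^{\mp1}}=C\bigcap_{c\in C}\cj{c}{V_{h\pm}}.
$$
This group is mapped into itself by $h^{\mp1}$, and therefore equals $W_{h\pm}$. By Lemma~\ref{lem:levi}(3), $V'$ is tidy for a positive power of $h$, and it follows that $W=W^+W^-$. Finally, $W_{h++}\leq\prb{h^{-1}}$, so $W_{h++}\cap W=W^+$ and $W_{h++}$ is closed.

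(2) Consider pairs $V'\leq W'$ in which $V'$ is tidy for $H$ and $W'$ is a finite intersection of $H$-conjugates of $W$. Choose one with $[W':V']$ least. For $h\in H$, the groups $V'\cap\cj{h}{V'}\leq W'\cap\cj{h}{W'}$ form another such pair, and
$$
[W':W'\cap\cj{h}{W'}]\,[W'\cap\cj{h}{W'}:V'\cap\cj{h}{V'}]=[W':V']\,s(h^{-1}).
$$
Hence $[W':W'\cap\cj{h}{W'}]\leq s(h^{-1})$ and $W'$ is minimising for $h^{-1}$.
\end{proof}

\subsection{A criterion for flatness}

The following reduces to Theorem~\ref{thm:SW} when $P$ has finite flat-rank.

\begin{proposition}
\label{prop:extension}
Let $P$ and $B$ be normal subgroups of $\Lambda\leq G$. Suppose that $P$ is flat, $B$ is bounded, $\Lambda/B$ is abelian and $\Lambda/PB$ is finitely generated. Then $\Lambda$ is flat.
\end{proposition}
\begin{proof}
For finite $S\subseteq\Lambda$, the group $Q_S=\langle S\rangle B$ is normal in $\Lambda$, and is flat by Theorem~\ref{thm:SW}. We first show that
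\begin{equation}
\label{eq:both}
\text{some compact open subgroup is tidy for both }P\text{ and }Q_S.
\end{equation}
The intersection of all subgroups tidy for $P$ is compact and normalised by $\Lambda$. By Lemma~\ref{lem:modify}(1) it lies in a subgroup $W$ tidy for $Q_S$, and by compactness $W$ contains a subgroup tidy for $P$. By Lemma~\ref{lem:modify}(2), a finite intersection of $P$-conjugates of $W$ is tidy for $P$. It remains tidy for $Q_S$ because $P$ normalises $Q_S$.

The case $S=\emptyset$ and Lemma~\ref{lem:perturb} show that $PB$ is flat. We may therefore assume that $B\leq P$ and, by induction, that $\Lambda=P\langle g\rangle$. Corollary~\ref{cor:split} applies to the non-empty set $\mathcal V$ of subgroups tidy for both $P$ and $g$. For $x\in\Lambda$ and $*\in\{+,0,-\}$, put
$$
\ell^*(x)=\lim_{n\to\infty}d_g^*(\cj{x^n}{V},V)/n.
$$
This does not depend on $V\in\mathcal V$, and it equals $d_g^*(\cj{x}{V},V)$ if $V$ is tidy for $x$. Each $\ell^*$ is subadditive and positively homogeneous on $\Lambda/B$, and $\ell^++\ell^0+\ell^-=\log s$. Hence
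$$
\|p\|=\ell^+(p)+\ell^-(p)+\ell^+(p^{-1})+\ell^-(p^{-1})
$$
is a seminorm on $P/B$ whose values are logarithms of integers. Let $P^0$ be the subgroup of $P$ on which it vanishes.

We show that $P/P^0$ is finitely generated. Let $p_1,\dots,p_m\in P$, with $m$ greater than $\log_2(s(g)s(g^{-1}))$, and apply Theorem~\ref{thm:roots}(2) to $\langle g,p_1,\dots,p_m\rangle$. Fewer than $m$ of the $\rho_j$ are non-zero at $g$, and so all of those vanish at some $p=p_1^{n_1}\cdots p_m^{n_m}$ with $(n_1,\dots,n_m)\neq0$. Then $s(g^kp)=s(g^k)s(p)$ for all $k\in\ZZ$, and subadditivity forces
$$
\ell^\pm(g^kp)=\ell^\pm(g^k)+\ell^\pm(p)\geq\ell^\pm(p).
$$
On the other hand, $\cj{p}{V}\cap\con{g}$ is covered by finitely many cosets of $V\cap\con{g}$ in $\con{g}$, and so is conjugated into $V$ by $g^k$ when $k$ is large. For such $k$ we have $\ell^-(g^kp)\leq d_g^-(\cj{g^kp}{V},V)=0$. Thus $\ell^-(p)=0$. The same argument applies to $\ell^+$, with $k$ negative, and to $p^{-1}$, and so $p\in P^0$. The torsion-free abelian group $P/P^0$ therefore has finite rank. The seminorm extends continuously to $\mathbf R\otimes(P/P^0)$ and is at least $\log2$ on non-zero elements of $P/P^0$. Hence $P/P^0$ is discrete in this space, and so is finitely generated.

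Choose a finite $S\ni g$ with $\Lambda=Q_SP^0$, and let $V$ be as in \eqref{eq:both}. Write $x\in\Lambda$ as $x=pg^k=qp_0$ with $p\in P$, $q\in Q_S$ and $p_0\in P^0$. Then, for all $n\geq1$,
$$
d_g^0(\cj{x^n}{V},V)=d_g^0(\cj{p^n}{V},V)\quad\text{and}\quad d_g^\pm(\cj{x^n}{V},V)=d_g^\pm(\cj{q^n}{V},V).
$$
Since $V$ is tidy for $p$ and for $q$, Corollary~\ref{cor:split} shows that it is tidy for $x$.
\end{proof}

\section{The Levi subgroup and commutators with a flat group}
\label{sec:Levi}

The results in this section are the ingredients of the main theorem. The first supplies compact open subgroups of $\lev{H}$ that are virtually normalised by $H$.

\begin{lemma}
\label{lem:R}
Let $H$ be flat and $M=\lev{H}$. Let $\mathcal T$ be the set of compact open subgroups of $G$ that are tidy for some finite index subgroup of $H$, and put $R_H=\bigcap\mathcal T$. Then $R_H$ is a compact normal subgroup of $M$, and every open subset of $G$ containing $R_H$ contains a member of $\mathcal T$. Every compact open subgroup $U$ of $M$ containing $R_H$ is normalised by a finite index subgroup of $H$.
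\end{lemma}
\begin{proof}
The set $\mathcal T$ is closed under finite intersections, under conjugation by $H$ and, by Lemma~\ref{lem:levi}(3), under conjugation by $M$. The assertions about $R_H$ follow. In particular, there is $V\in\mathcal T$ with $V\cap M\leq U$. For the last assertion, apply Lemma~\ref{lem:levi}(2) to the subgroup $V\cap M$ with $\Sigma=U$.
\end{proof}

Next is the perturbation step of \cite{W23}, carried out for all elements of $H$ at once. It rests on \cite[Proposition~3.7]{W23}, which implies that, \emph{if $U$ is tidy for $a$ and $a'\in aU$, then $\cj{u}{a'}\in aU_{a0}$ for some $u\in U$}.

\begin{proposition}
\label{prop:straighten}
Let $H$ be flat and $a\in M=\lev{H}$. Let $U\geq R_H$ be tidy for $a$ in $M$ and put $L=U_{a0}$. Then there are a finite index subgroup $H_1\leq H$ that normalises $U$, and a group $Z_1\geq L$ with $Z_1U=H_1U$, such that:
\begin{enumerate}
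\item each $z\in Z_1$ normalises $L$ and all $\cj{a^k}{U}$, and satisfies $\cj{z}{a}\in aL$;
\item $Z_1$ is flat, $\frk(Z_1)=\frk(H)$ and $\lev{Z_1}=M$; and
\item $\con{z}=\con{h}$, $\lev{z}=\lev{h}$ and $s(z)=s(h)$ whenever $h\in H_1$ and $z\in hU$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:R} and~\ref{lem:levi}(2), the group $H_1=\{h\in H\mid\cj{h}{U}=U,\ \cj{h}{a}\in aU\}$ has finite index in $H$. Put $Z_1=\{z\in H_1U\mid\cj{z}{a}\in aL\}$. If $z\in Z_1$, then $\cj{z}{(a^k)}\in a^kL$ for all $k$. Hence $z$ normalises each $\cj{a^k}{U}$, and so normalises $L$. Thus $Z_1$ is the stabiliser of $aL$ in the normaliser of $L$ in $H_1U$, and is a group containing $L$. The quoted result shows that $Z_1$ meets $Uh$ for every $h\in H_1$.

By Lemma~\ref{lem:modify}(1), $U$ lies in a subgroup tidy for $H_1$. By Lemma~\ref{lem:perturb}, that subgroup is tidy for $H_1U$ and the scale is constant on each coset $hU$. The groups $Z_1$ and $H_1$ have the same image in $H_1U/(H_1U)_u$, and so have the same flat-rank. The remaining claims hold because $U$ is compact, $UZ_1=UH_1$, and $z^k\in Uh^k$ for all $k$ when $z\in hU$.
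\end{proof}

The following chain condition will allow information about a single element $a$ to be extended to a flat group containing it.

\begin{lemma}
\label{lem:chain}
Let $U$ be tidy for $a$. Then the closed subgroups $E$ that are normalised by $a$ and satisfy $U_{a0}\leq E\leq U_{a++}$ obey the descending chain condition.
\end{lemma}
\begin{proof}
Put $U_k=\cj{a^k}{U_{a+}}$ and $n(E)=[E\cap U_1:E\cap U_0]$, which is finite. If $E'\leq E$ are two such subgroups, then $n(E')\leq n(E)$. Suppose that equality holds. Then $E\cap U_1\subseteq E'(E\cap U_0)$, and conjugating by powers of $a$ gives $E\cap U_{k+1}\subseteq E'(E\cap U_k)$ for all $k\in\ZZ$. Hence $E\subseteq E'U_k$ for every $k$. As $k\to-\infty$ the compact groups $U_k$ decrease to $U_{a0}\leq E'$. Since $E'$ is closed, it follows that $E=E'$.
\end{proof}

\begin{proposition}
\label{prop:strip}
Let $Y$ be flat in a \tdlc~group $M$, let $U$ be tidy for $Y$, and suppose that $a\in Y$ satisfies $U_{a0}=U_{Y0}$. Let $F$ be the group of elements of $M$ that normalise $\cj{y}{U}$ for every $y\in Y$. Then there is a finite set $S\subseteq Y$ containing $1$ with the following property: if $c\in U_S:=\bigcap_{b\in S}\cj{b}{U}$ normalises $\cj{a^kb}{U}$ for all $k\in\ZZ$ and $b\in S$, then
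$$
c\in(F\cap U_{a+})(F\cap U_{a-}).
$$
\end{proposition}
\begin{proof}
For finite $S\subseteq Y$, let $F_S$ be the group of elements that normalise $\cj{a^kb}{U}$ for all $k\in\ZZ$ and $b\in S$. It is closed, is normalised by $a$ and contains $U_{a0}$. The groups $F_S$ form a filtering family with intersection $F$. By Lemma~\ref{lem:chain}, applied to $a$ and $a^{-1}$, there is $S\ni1$ such that $F_S\cap U_{a\pm\pm}\leq F$ for both signs.

Let $c\in U_S\cap F_S$. Since $U_S$ is tidy for $a$, we have $c=c_+c_-$ with $c_\pm\in(U_S)_{a\pm}\leq U_{a\pm}$. For $b\in S$, the group $\cj{a^kb}{U}$ contains $c_+$ if $k\geq0$ and contains $c_-$ if $k\leq0$. It is normalised by $c$, and so in either case by both $c_+$ and $c_-$. Hence $c_\pm\in F_S\cap U_{a\pm}\leq F$.
\end{proof}

The last proposition concerns the action of a Levi subgroup outside itself. It says that an element which moves the groups $\cj{a^k}{V}$ by a bounded amount does not move $V\cap\con{z}$ at all.

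\begin{proposition}
\label{prop:rigid}
Suppose that $a,z\in G$ normalise a compact subgroup containing $[a,z]$, and let $V$ be tidy for $\langle a,z\rangle$. Let $u\in\lev{z}\cap V_{a++}$ be such that $\{\cj{a^k}{u}\}_{k\geq0}$ is bounded. Then $u$ normalises $V\cap\con{z}$.
\end{proposition}
\begin{proof}
Note that $\langle a,z\rangle\leq\lev{g}$ for every $g\in\langle a,z\rangle$. The main step is to show that
\begin{equation}
\label{eq:root}
\cj{u}{(V_{g0}\cap\con{z})}\leq V\quad\text{whenever }g=a^mz^n\text{ with }m>0.
\end{equation}
Fix such a $g$ and write $X=V_{g0}\cap\con{z}$, $V^{(i)}=\cj{g^i}{V}$ and $u_l=\cj{z^l}{u}$. Two observations are needed.
\begin{enumerate}
\item[(a)] There is $i_1\geq0$ such that $u_l\in V^{(i)}$, and hence $\cj{u_l}{X}\leq V^{(i)}$, for all $l\in\ZZ$ and $i\geq i_1$. Indeed, for large $i$ we have $u\in\cj{a^{mi}}{V}\cap\lev{z}=(\cj{a^{mi}}{V})_{z0}$, and this group is normalised by $z$ and contained in $V^{(i)}$.
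\item[(b)] For each $i$ there is $r_i>0$ such that $u_l\in V^{(i)}u$ whenever $r_i$ divides $l$. Indeed, $O=V^{(i)}\cap\lev{z}$ is an open subgroup of $\lev{z}$ normalised by $z$, and the coset $Ou$ has a finite $\langle z\rangle$-orbit.
\end{enumerate}

Put $X_i=\{x\in X\mid\cj{u}{x}\in V^{(i)}\}$. By (a) and Theorem~\ref{thm:tidy}(3), $X_i\leq X_{i+1}$ for all $i$. We show that $[X:X_i]$ is bounded. By hypothesis there is $C$ such that $\{v\in V\mid\cj{w}{v}\in V\}$ has index at most $C$ in $V$ whenever $w=\cj{a^k}{u}$ with $k\geq0$. Take $k=mj$ and conjugate by $z^{-nj}a^{-mj}$. Since $X\leq V^{(-j)}$, this shows that
$$
X'_j=\{x\in X\mid\cj{u_{-nj}}{x}\in V^{(-j)}\}
$$
has index at most $C$ in $X$ for all $j\geq0$. Given $i\leq0$, let $j\geq-i$ be a multiple of $r_i$. If $x\in X'_j$, then $\cj{u_{-nj}}{x}\in V^{(-j)}\cap V^{(i_1)}\leq V^{(i)}$, and so $\cj{u}{x}\in V^{(i)}$ by (b). Thus $X_j'\leq X_i$ and $[X:X_i]\leq C$. The groups $X_i$ therefore stabilise as $i\to-\infty$, say at $X_{i_0}$, and then $\cj{u}{X_{i_0}}\leq V_{g0}$.

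Now let $x\in X$. The elements $\cj{z^l}{x}$ lie in $\lev{g}\cap\con{z}$ and converge to $1$, and so lie in $X_{i_0}$ for all large $l$. Choose such an $l$ divisible by $r_0$. Then $\cj{uz^l}{x}\in\lev{g}$, and conjugating by $z^{-l}$ gives $\cj{u_{-l}}{x}\in\lev{g}$. By (a), this element lies in $V^{(i_1)}\cap\lev{g}=V_{g0}\leq V$. By (b), $\cj{u}{x}\in V$, and \eqref{eq:root} is proved.

Let $N$ be the closure of $\con{z}$, which is normalised by $a$, $z$ and $u$, and put $W=V\cap N$. Since $N$ lies in the closed group $V_{z--}$, Theorem~\ref{thm:tidy}(4) shows that $N_0:=N\cap\prb{z^{-1}}$ lies in $V_{z0}$. The group $N_0$ is normalised by $u$. By density of $\con{z}$ in $N$, we have $d(\cj{g}{W},W)=d_z^-(\cj{g}{V},V)$ for all $g\in\langle a,z\rangle$. Hence, by Corollary~\ref{cor:split} and Theorem~\ref{thm:tidy}(5), $W$ is tidy for the action of $\langle a,z\rangle$ on $N$.

Factor $W=W_0W_1\cdots W_r$ as in Theorem~\ref{thm:roots}(2). If $j=0$ or $\rho_j(z)\geq0$, then $W_j\leq N_0$. Otherwise, put $g=a^mz^n$ with $m=-\rho_j(z)>0$ and $n=\rho_j(a)$. Then $\rho_j(g)=0$, so that $W_j\leq V_{g0}$, and Theorem~\ref{thm:con} gives $W_j\subseteq(V_{g0}\cap\con{z})N_0$. In both cases $\cj{u}{W_j}\leq V$, by \eqref{eq:root} and because $\cj{u}{N_0}=N_0\leq V$. Hence $u$ conjugates $V\cap\con{z}$ into itself. So does $u^{-1}$, which satisfies the same hypotheses.
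\end{proof}

\section{Addition of flat-ranks}
\label{sec:main}

Say that $g,h\in G$ are \emph{asymptotic} if $\{h^{-k}g^k\}_{k\in\ZZ}$ is bounded. This is a two-sided form of a relation studied in \cite{BW06}. For subgroups $H$ and $Y$ of $G$, put
$$
Y_H=\{y\in Y\mid y^m\text{ is asymptotic to }h\text{ for some }m>0\text{ and }h\in H\}.
$$
A subgroup is \emph{compactly generated} if it is generated by a relatively compact subset of $G$. It need not be closed.

\begin{theorem}
\label{thm:main}
Let $H$ and $Y$ be flat subgroups of the \tdlc~group $G$, and suppose that $Y$ is compactly generated and contained in $\lev{H}$.

Then there are a finite index subgroup $H'\leq H$, a compact group $U\leq\lev{H}$ normalised by $H'$, and a group $Z$ with $ZU=H'U$ such that:
\begin{enumerate}
\item $\langle Y,Z\rangle$ is flat;
\item $\lev{Z}=\lev{H}$, and $\con{z}=\con{h}$, $\lev{z}=\lev{h}$ and $s(z)=s(h)$ whenever $h\in H'$ and $z\in hU$; and
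\item $[Y,Z]$ has compact closure if $[Y,Y]$ does.
\end{enumerate}
Moreover, $Y_H$ is a normal subgroup of $Y$, the quotient $Y/Y_H$ is free abelian, and
$$
\frk(\langle Y,Z\rangle)=\frk(H)+\rank(Y/Y_H)\geq\frk(H)+\frk_{\lev{H}}(Y).
$$
\end{theorem}

\begin{proof}
Put $M=\lev{H}$ and let $\Sigma$ be a relatively compact generating set for $Y$. Since $Y_u$ is the intersection of $Y$ with an open subgroup of $G$, the set $\Sigma$ meets finitely many cosets of $Y_u$. Hence $Y$ has finite flat-rank and is flat in $M$. By Lemmas~\ref{lem:R} and~\ref{lem:modify}(1), there is a compact open subgroup $U$ of $M$ that contains $R_H$ and is tidy for $Y$ in $M$. By Lemma~\ref{lem:regular}(1), there is $a\in Y$ with
$$
L:=U_{a0}=U_{Y0}.
$$
Let $H_1$ and $Z_1$ be given by Proposition~\ref{prop:straighten}, and let $F$, $S$ and $U_S$ be given by Proposition~\ref{prop:strip}. The group $Z$ will be a finite index subgroup of $Z_1$.

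Let $Z_2$ be the group of those $z\in Z_1$ that normalise $\cj{y}{U}$ for all $y\in S\cup\Sigma S$ and satisfy $\cj{z}{\sigma}\in\sigma U_S$ for all $\sigma\in\Sigma$. Only finitely many groups $\cj{y}{U}$ are involved. Each contains $R_H$, and so has finitely many conjugates under $H$, by Lemma~\ref{lem:R}, and hence under $UH_1\geq Z_1$. Lemma~\ref{lem:levi}(2), applied to the flat group $Z_1$, now shows that $Z_2$ has finite index in $Z_1$. Also $L\leq Z_2$, because $L$ is normalised by $Y$ and contained in every $\cj{y}{U}$.

The set
$$
J=\{g\in G\mid\{\cj{a^k}{g}\}_{k\in\ZZ}\text{ is bounded}\}
$$
is a subgroup of $G$. It contains $Y$ and $Z_1$, because $\cj{a^k}{y}\in yY_u$ and $\cj{a^k}{z}\in zL$. Define
$$
D_\pm=F\cap J\cap U_{a\pm\pm}\quad\text{and}\quad D=\langle D_+,D_-\rangle\leq M.
$$

\begin{Claim}
\label{claim:commutators}
$D$ is normalised by $Y$ and $Z_2$, and contains $[Y,Z_2]$.
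\end{Claim}
\begin{proof}[Proof of claim]
Let $z\in Z_2$ and $\sigma\in\Sigma$, and put $c=\sigma^{-1}z\sigma z^{-1}\in U_S$. Since $z$ commutes with $a$ modulo $L$, and $L$ lies in every $\cj{y}{U}$, the element $z$ normalises $\cj{a^ky}{U}$ for all $k\in\ZZ$ and $y\in S\cup\Sigma S$. For $b\in S$ we have $\cj{\sigma a^kb}{U}=\cj{a^k\sigma b}{U}$, because $[Y,Y]$ normalises $U$. It follows that $c$ normalises $\cj{a^kb}{U}$. By Proposition~\ref{prop:strip}, $c=c_+c_-$ with $c_\pm\in F\cap U_{a\pm}$.

We have $c\in J$. If $k\leq0$, then $\cj{a^k}{c_+}\in U$ and, if $k\geq0$, then $\cj{a^k}{c_+}=\cj{a^k}{(cc_-^{-1})}\in(\cj{a^k}{c})U$. Hence $c_+\in J$, and then $c_-\in J$ too. Therefore
\begin{equation}
\label{eq:comm}
\cj{z}{\sigma}\in\sigma D\quad\text{for all }z\in Z_2\text{ and }\sigma\in\Sigma.
\end{equation}

Clearly $Y$ normalises $F$. Since $D\leq F$, \eqref{eq:comm} gives $\cj{z}{y}\in yF$ for all $y\in Y$. Hence $Z_2$ normalises every $\cj{y}{U}$, and so normalises $F$ and $U_{a\pm\pm}$. For $y\in Y$, Theorem~\ref{thm:con}, applied in $M$, gives
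$$
\cj{y}{(U_{a\pm\pm})}=(\cj{y}{U})_{a\pm\pm}=(M\cap\con{a^{\mp1}})L=U_{a\pm\pm}.
$$
Thus $Y$ and $Z_2$ normalise $F$, $J$ and $U_{a\pm\pm}$, and hence $D$. By \eqref{eq:comm} they commute modulo $D$.
\end{proof}

\begin{Claim}
\label{claim:bounded}
$D$ is bounded in $G$.
\end{Claim}
\begin{proof}[Proof of claim]
The element $a$ normalises $Z_2$ and centralises it modulo $L\leq(Z_2)_u$. Hence $\langle a\rangle Z_2$ is flat, by Proposition~\ref{prop:extension} with $P=Z_2$ and $B=(Z_2)_u$. By Lemma~\ref{lem:modify}(1), it has a tidy subgroup $V\leq G$ that contains $L$. Then
$$
D_\pm\leq U_{a\pm\pm}\leq\con{a^{\mp1}}L\leq V_{a\pm\pm}.
$$
Also, $D_\pm\leq J\cap\lev{z}$ for each $z\in Z_2$. Proposition~\ref{prop:rigid}, applied to $a$ and to $a^{-1}$, shows that $D$ normalises $V\cap\con{z}$ for every $z\in Z_2$. It therefore normalises the closed subgroup $N$ that these groups generate.

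Put $U'=V\cap M$. By Lemmas~\ref{lem:regular}(2) and~\ref{lem:levi}(1), $V=U'N$. For $\delta\in D$ we have $N\leq V\cap\cj{\delta}{V}$, and so $U'$ is transitive on $V/(V\cap\cj{\delta}{V})$. Since $\delta$ belongs to $M$ and normalises $U$,
$$
d(V,\cj{\delta}{V})=d(U',\cj{\delta}{U'})\leq d(U',U)+d(\cj{\delta}{U},\cj{\delta}{U'})=d(U',U)+d(U,U').
$$
The same bound holds for $d(\cj{\delta}{V},V)=d(V,\cj{\delta^{-1}}{V})$.
\end{proof}

\begin{Claim}
\label{claim:flat}
There is a finite index subgroup $Z\leq Z_2$ such that $DZY$ is a flat group.
\end{Claim}
\begin{proof}[Proof of claim]
By Claim~\ref{claim:bounded} and Theorem~\ref{thm:SW}, $D$ is flat and $D=D_u$. It normalises the compact group $R_{Z_2}$ of Lemma~\ref{lem:R}, because $D\leq M=\lev{Z_2}$. By Lemma~\ref{lem:modify}(1), $D$ normalises a compact open subgroup $W\geq R_{Z_2}$ of $G$. Then $W$ contains a subgroup tidy for some finite index subgroup $Z$ of $Z_2$. By Lemma~\ref{lem:modify}(2), a finite intersection of $Z$-conjugates of $W$ is tidy for $Z$. This intersection is normalised by $D$ because $Z$ normalises $D$, and so $DZ$ is flat by Lemma~\ref{lem:perturb}.

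By Claim~\ref{claim:commutators}, $DZY$ is a group in which $P=DZ$ and $B=DZ_uY_u$ are normal. The group $B$ is a product of three bounded sets and so is bounded. The quotient $DZY/B$ is abelian, and $DZY/PB$ is a quotient of the finitely generated group $Y/Y_u$. Proposition~\ref{prop:extension} applies.
\end{proof}

Claim~\ref{claim:flat} proves (1). The group $ZU$ has finite index in $H_1U$, and so equals $H'U$, where $H'=H_1\cap ZU$ has finite index in $H$. Proposition~\ref{prop:straighten} gives (2), and also that $\frk(Z)=\frk(H)$. If $[Y,Y]$ has compact closure, then $Y$ and $Z$ both lie in $\lev{a}$. The elements $c$ in the proof of Claim~\ref{claim:commutators} then lie in $U\cap\lev{a}=L$, which is normalised by $Y$ and $Z$. Hence $[Y,Z]\leq L$, and (3) is proved.

It remains to compute the flat-rank of $\Lambda=\langle Y,Z\rangle$.

\begin{Claim}
\label{claim:rank}
$Y_H=\{y\in Y\mid y^m\in Z\Lambda_u\text{ for some }m>0\}$.
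\end{Claim}
\begin{proof}[Proof of claim]
If $y^m\in z\Lambda_u$ with $z\in Z$, choose $h\in H'\cap zU$. Then all $h^{-k}y^{mk}$ lie in the bounded set $U\Lambda_u$. Conversely, let $y^m$ be asymptotic to $h\in H$. Passing to powers, assume that $h\in H'$, and choose $z\in Z\cap hU$. Then $(z^{-1}y^m)^k\in Uh^{-k}y^{mk}\Lambda_u$ for all $k$. Hence $\langle z^{-1}y^m\rangle$ is bounded and $z^{-1}y^m\in\Lambda_u$.
\end{proof}

By Claim~\ref{claim:rank}, $Y_H$ is normal and $Y/Y_H$ is isomorphic to the finitely generated abelian group $\Lambda/Z\Lambda_u$ modulo its torsion. Since $Z\Lambda_u/\Lambda_u\cong Z/Z_u$, it follows that $\frk(\Lambda)=\frk(H)+\rank(Y/Y_H)$.

Finally, let $V$ be tidy for $\Lambda$. Then $V\cap M$ is normalised by $Z$, by Lemma~\ref{lem:levi}(1), and by $\Lambda_u$. By Claim~\ref{claim:rank}, every element of $Y_H$ is therefore uniscalar in $M$. Hence $\rank(Y/Y_H)\geq\frk_M(Y)$.
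\end{proof}

Cyclic groups are flat, and so there is no hypothesis to check when a single element is adjoined.

\begin{corollary}
\label{cor:cyclic}
Let $H\leq G$ be flat and $y\in\lev{H}$. Then there is $Z$ as in Theorem~\ref{thm:main} such that $\langle y,Z\rangle$ is flat and $[\langle y\rangle,Z]$ has compact closure. The flat-rank of $\langle y,Z\rangle$ is $\frk(H)$ if a positive power of $y$ is asymptotic to an element of $H$, and is $\frk(H)+1$ otherwise. The second case holds whenever $s_{\lev{H}}(y)>1$.
\end{corollary}

This contains \cite[Theorem~4.1]{W23}. Indeed, if $H=\langle x_1,\dots,x_n,K\rangle$ is as in the introduction, then $[Z,Z]\subseteq KU$, and so the commutator subgroup of $\langle y,Z\rangle$ has compact closure. The compact group in that theorem may be taken to be this closure, and the perturbed generators to be elements of $Z\cap x_i^{n_i}U$, where $n_i>0$ and $x_i^{n_i}\in H'$.

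If only the flat-rank is of interest, compact generation may be dropped and the Levi subgroup may be enlarged.

\begin{corollary}
\label{cor:rank}
Let $H$ and $Y$ be flat subgroups of $G$. Suppose that $Y$ has finite flat-rank and is contained in $M^*=\bigcap_{h\in H}\lev{h}$. Then $G$ has a flat subgroup with flat-rank at least $\frk(H)+\frk_{M^*}(Y)$.

In particular, if $\frk(H)$ is finite and is the largest flat-rank in $G$, then the scale functions of $M^*$ and of its open subgroup $\lev{H}$ are identically $1$.
\end{corollary}
\begin{proof}
Passing to a subgroup that maps onto $Y/Y_u$, assume that $Y=\langle y_1,\dots,y_n\rangle$. Let $V$ be tidy for $H$ and put $U=V\cap M^*$, which equals $V_{H0}$. Each element of $H$ acts on $M^*/U$ with finite orbits. Hence the stabiliser, $H_0$, of the cosets $y_1U,\dots,y_nU$ contains a positive power of every element of $H$. It follows that $\frk(H_0)=\frk(H)$, that $Y\leq\lev{H_0}$ and, by Theorem~\ref{thm:tidy}(4), that $V\cap\lev{H_0}=U$. By Theorem~\ref{thm:tidy}(5), the scales in $\lev{H_0}$ and in $M^*$ agree on $Y$. Apply Theorem~\ref{thm:main} to $H_0$ and $Y$. The last assertion is the case of cyclic $Y$.
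\end{proof}

That one must in general pass to a finite index subgroup of $H$ is shown in \cite[Example~4.4]{W23}. The examples below account for the other features of Theorem~\ref{thm:main}. In each of them the acting group is discrete. The first shows that $Y$ must be flat in $G$, and not merely in $\lev{H}$.

\begin{example}
\label{ex:intrinsic}
Let $\Gamma\leq SL(2,\QQ_p)$ be a Schottky group of rank $n$, so that $\Gamma$ is free and each of its non-identity elements has an eigenvalue of absolute value greater than $1$. Put
$$
G=(\QQ_p^n\times\QQ_p^2)\rtimes(\Gamma\times\langle x\rangle).
$$
Here $\Gamma$ acts naturally on $\QQ_p^2$, and its $i$th generator acts on $\QQ_p^n$ by multiplying the $i$th coordinate by $p$. The element $x$ acts trivially on $\QQ_p^n$ and as multiplication by $p$ on $\QQ_p^2$. Then $H=\langle x\rangle$ has flat-rank $1$, and $\Gamma$ is flat with flat-rank $n$ in $\lev{H}=\QQ_p^n\rtimes(\Gamma\times\langle x\rangle)$.

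Let $\Lambda$ be flat in $G$. A commutator in $\Lambda$ is uniscalar and its image in $\Gamma\times\langle x\rangle$ lies in $\Gamma$, so that image is trivial. The image of $\Lambda$ is therefore abelian and has rank at most $2$, while the kernel is uniscalar. Hence $\frk(\Lambda)\leq2$. The lower bound $\frk(H)+1$ of Corollary~\ref{cor:cyclic} thus cannot be improved in terms of the flat-ranks occurring in $\lev{H}$ alone.
\end{example}

The second example shows that $Y$ must be compactly generated, even when its flat-rank is $0$.

\begin{example}
Let $x$ be the shift $i\mapsto i+1$ of $\ZZ$, and let $\Gamma$ be the group of permutations of $\ZZ$ that commute with some positive power of $x$. Each $\pi\in\Gamma$ moves points a bounded distance, and so acts continuously on the additive group $\mathbf F_p(\!(t)\!)$ by $t^i\mapsto t^{\pi(i)}$. Put $G=\mathbf F_p(\!(t)\!)\rtimes\Gamma$ and $H=\langle x\rangle$. Then $\lev{H}=\Gamma$. The stabiliser, $Y$, of $\{i\geq0\}$ in $\Gamma$ normalises $\mathbf F_p[\![t]\!]$ and so is flat.

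Suppose that $U$ and $Z$ are as in Theorem~\ref{thm:main}. Then $U$ is finite, and so $Z$ contains $x^n$ for some $n>0$. Let $\pi\in Y$ reverse each of the intervals $\{2nj,\dots,2nj+2n-1\}$, and put $\pi'=x^n\pi x^{-n}$. These are involutions in the flat group $\langle Y,Z\rangle$, and so $\pi'\pi$ is uniscalar. However, $\pi'\pi$ sends $t^{2nj}$ to $t^{2n(j+1)}$ for every $j\in\ZZ$, and therefore normalises no compact open subgroup. This is a contradiction.
\end{example}

The last example shows that the hypothesis in Theorem~\ref{thm:main}(3) is needed. The general case therefore cannot be proved by making the two groups commute modulo a compact group.

\begin{example}
\label{ex:noncompact}
Let the free group $Y=\langle a,b\rangle$ act on $\QQ_p\times\ZZ$ by
$$
a(\xi,n)=(p\xi,n)\quad\text{and}\quad b(\xi,n)=(\xi+n,n).
$$
Put $G=(\QQ_p\times\ZZ)\rtimes Y$ and $H=\{0\}\times\ZZ$. Then $\ZZ_p$ is tidy for both $H$ and $Y$. The element $a$ centralises $H$ and the $H$-conjugates of $b$ lie in $\ZZ_pb$, so $Y\leq\lev{H}$. Every compact subgroup of $G$ lies in $\QQ_p$, and hence any $Z$ as in the theorem contains some $z=(\xi,n)$ with $n\neq0$. The commutators $[a^{-k}ba^k,z]=(p^{-k}n,0)$, $k\geq0$, do not lie in any compact set.
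\end{example}

\end{document}
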